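\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ind{\mathbb{I}}
\def\sK{\mathcal{K}}
\def\sT{\mathcal{T}}
\def\sF{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\bf\LARGE Heavy Traffic Limit of the Balanced\\[6pt]
Rybko--Stolyar and Lu--Kumar Networks}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the heavy traffic behavior of the open Rybko--Stolyar and Lu--Kumar priority networks when the two servers and the virtual station carry the same load $\rho$, as they do when all mean service times are equal. Service times need only have finite variance. The steady-state queue length is of order $(1-\rho)^{-2}$, and we find its limit law and the exact constant for its mean. The scaled workload converges to the solution of an ordinary differential equation. At $\rho=1$ the networks are transient and grow like $t^{2/3}$.
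\end{abstract}

\section{Introduction and Main Results}\label{Intro}

We study two networks, each with two servers and four job classes. Server 1 works on classes 1 and 4, and server 2 on classes 2 and 3. In the {\em Rybko--Stolyar network} \cite{KS,RS}, jobs with route $1\to2$ arrive at rate $\rho\lambda_+$ and jobs with route $3\to4$ arrive at rate $\rho\lambda_-$. In the {\em Lu--Kumar network} \cite{LK}, a single stream of rate $\rho\lambda_+=\rho\lambda_-$ follows the route $1\to2\to3\to4$. Classes 2 and 4 have preemptive-resume priority, and each class is served in order of arrival. The networks start empty. Class $k$ has queue length $Q_k$ and service times distributed as $v_k$, with mean $m_k$.

These are the standard examples of networks that can be unstable although neither server is overloaded. Classes 2 and 4 are never served together, and so they form a {\em virtual station}. Stability is therefore decided by the three loads
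$$
\rho(\lambda_+m_1+\lambda_-m_4),\qquad
\rho(\lambda_+m_2+\lambda_-m_3),\qquad
\rho(\lambda_+m_2+\lambda_-m_4);
$$
see \cite{BZ,DW,DV}. We treat the {\em balanced} case, in which all three equal $\rho$:
\begin{equation}\label{balance}
m_1=m_2=:m_+,\qquad m_3=m_4=:m_-,\qquad p_++p_-=1,
\end{equation}
where $p_\pm:=\lambda_\pm m_\pm>0$. When both servers are in heavy traffic, this case separates an underloaded virtual station from an overloaded one. It includes the networks in which all four mean service times agree.

The Brownian theory of priority networks \cite{Bramson,Williams,CZ,BD,BDM} gives queue lengths of order $(1-\rho)^{-1}$. It does not cover (\ref{balance}), because the matrix taking $(Q_1,Q_3)$ to the two server workloads is then singular. The closest earlier result is that of Harrison \& Williams \cite{HW}. They treat the closed Lu--Kumar network with $n$ jobs and exponential services of equal means, and obtain an unconventional limit over times of order $n$. We know of no heavy traffic theorem for the open balanced networks. There the number of jobs is itself the unknown, and it is determined over much longer times.

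To state the results, set $\kappa=1$ for the Rybko--Stolyar network and $\kappa=p_+$ for the Lu--Kumar network. The {\em virtual workload}
\begin{equation}\label{W}
W:=\frac{m_+}{\kappa}(Q_1+Q_2)+m_-(Q_3+Q_4)
\end{equation}
adds up the means of the class 2 and class 4 services still owed to the jobs present. Define
$$
\sigma_+^2:=\frac{\Var v_1+\Var v_2}{m_+},\qquad
\sigma_-^2:=\frac{\Var v_3+\Var v_4}{m_-},\qquad
\sigma^2:=p_+\sigma_+^2+p_-\sigma_-^2,
$$
\begin{equation}\label{gamma}
\alpha:=\frac1\pi\arctan\frac{\sigma_+\sqrt{p_+}}{\sigma_-\sqrt{p_-}},
\qquad
\gamma:=\frac{\pi\sigma}{\Gamma(\frac12+\alpha)\Gamma(1-\alpha)}
\sqrt{\frac{p_+p_-}{8\kappa}}.
\end{equation}
Let $B$ have the Beta$(\frac12+\alpha,1-\alpha)$ distribution, and set
$$
\Lambda:=\Big(\frac{\kappa B}{m_+},\,0,\,\frac{1-B}{m_-},\,0\Big).
$$
For $\theta\in\R$, let $w_\theta$ be the unique continuous function that vanishes at $0$, is positive on $(0,\infty)$, and satisfies there
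\begin{equation}\label{ODE}
w'=\frac{\gamma}{\sqrt w}-\theta.
\end{equation}
Near zero it is determined by $u=\int_0^{w_\theta(u)}(\gamma x^{-1/2}-\theta)^{-1}dx$.

The theorems hold for both networks under (\ref{balance}) and Assumptions \ref{Services} and \ref{Arrivals}. These allow renewal arrivals and general service times with finite variances.

\begin{theorem}\label{T1}
Let $\rho=\rho_n$, where $\sqrt n\,(1-\rho_n)\to\theta\in\R$ as $n\to\infty$. Let $S>0$, and let $f:\R^4\to\R$ be bounded and continuous. Then, in probability,
\begin{align}
\sup_{0\le u\le S}\Big|\frac1nW(n^{3/2}u)-w_\theta(u)\Big|&\to0,\label{T1a}\\
\int_0^Sf\Big(\frac1nQ(n^{3/2}u)\Big)du&\to\int_0^S\E f\big(w_\theta(u)\Lambda\big)du.\label{T1b}
\end{align}
If $\theta>0$, then also
\begin{equation}\label{T1c}
\sup_{u\ge0}\E\Big|\frac1nW(n^{3/2}u)-w_\theta(u)\Big|\to0.
\end{equation}
\end{theorem}

For $\rho<1$, a {\em steady state} $Q(\infty)$ is a random vector whose law is a weak limit point of $t^{-1}\int_0^t\P\{Q(s)\in\cdot\,\}ds$ as $t\to\infty$. Such limit points exist by Proposition \ref{Upper}. With independent Poisson arrival streams and exponential services, $Q(\infty)$ has the stationary distribution of the Markov chain $Q$.

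\begin{theorem}\label{T2}
As $\rho\uparrow1$,
$$
(1-\rho)^2Q(\infty)\Longrightarrow\gamma^2\Lambda,\qquad
(1-\rho)^2\E Q(\infty)\to\gamma^2\E\Lambda.
$$
\end{theorem}

\begin{theorem}\label{T3}
Let $\rho=1$. As $t\to\infty$, $t^{-2/3}W(t)\to(3\gamma/2)^{2/3}$ in probability, and $\liminf t^{-2/3}W(t)>0$ almost surely.
\end{theorem}

For example, take the Rybko--Stolyar network with independent Poisson streams of equal rates and exponential services of equal means. Then $B$ is Beta$(\frac34,\frac34)$, and
\begin{equation}\label{example}
(1-\rho)^2\,\E\sum_{k=1}^4Q_k(\infty)\to\frac{\Gamma(1/4)^4}{64\pi^2}=0.2735\ldots.
\end{equation}
For the corresponding Lu--Kumar network the limit is $3/2$ times as large. Under first-in-first-out service, both networks have product form and mean population $2\rho/(1-\rho)$. Humes, Ou \& Kumar \cite{HOK} use linear programs to bound the multiplicity of the pole of the mean population at $\rho=1$. Here the priority rule raises that multiplicity from one to exactly two.

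The exponent has a simple heuristic explanation. While $Q_1$ and $Q_3$ are of order $n$, the process $m_+Q_2-m_-Q_4$ resembles a Brownian motion with variance $\sigma_+^2$ above zero and $\sigma_-^2$ below. An excursion of this process is cut short after a time of order $n$, when the queue feeding it runs out. The virtual station is thus idle for a fraction of the time of order $n^{-1/2}$. In steady state that fraction must be $1-\rho$.

A similar square-root loss, with the scaling $(1-\rho)^{-2}$, was found in random-access algorithms by Simatos, Bouman \& Borst \cite{SBB}. Castiel et al.\ \cite{CBMSW} obtain deterministic heavy traffic limits for such algorithms. Kruk \cite{Kruk} gives a different open network with a non-Brownian limit.

Our proof runs each priority queue on its own clock and couples the two through a common idleness process. Appendix A of Almost, Lehoczky, Shreve \& Yu \cite{ALSY} develops this kind of decomposition for two-speed Brownian motion. We combine it with the occupation measure method of Kurtz \cite{Kurtz}. As in \cite{BDM}, we put residual service times into the test functions.

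\section{Section-by-section summary}

Section \ref{Notation} lists the assumptions. Section \ref{Workload} bounds the virtual workload from above and below, and shows that the priority queues are of smaller order. Section \ref{Occupation} computes the rate of virtual idleness over intervals on which the workload is nearly constant. Section \ref{Convergence} adds up these intervals and proves the three theorems. Appendix \ref{Abel} solves the integral equations that produce $\gamma$ and $B$, and Appendix \ref{Renewal} checks the arrival assumption for renewal processes.

\section{Notation and Assumptions}\label{Notation}

\begin{assumption}\label{Services}
The $i$-th class $k$ job requires service time $v_k(i)>0$. The four sequences $(v_k(i))_i$ are iid with finite variance, and are independent of one another and of the arrivals. The law of $v_1$ has no atoms, and $\sigma_\pm>0$.
\end{assumption}

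Let $N_\pm(t):=A_\pm(\rho t)$ count the external arrivals by time $t$, where $A_\pm$ are right-continuous counting processes starting at zero. In the Lu--Kumar network, $A_+=A_-$.

\begin{assumption}\label{Arrivals}
There is a constant $C$ such that, for $t\ge0$ and $0<\eta\le1$,
$$
\E\sup_{0\le s\le t}\Big(\big|A_\pm(t)-A_\pm(s)-\lambda_\pm(t-s)\big|-\eta(t-s)\Big)\le\frac C\eta.
$$
\end{assumption}

We always take $\frac12\le\rho\le2$. The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on $\rho$, on time, or on scale parameters. The parameter $n$ need not be an integer.

We extend the service sequences to iid sequences indexed by $\mathbb Z$, and define $V_k$ by $V_k(0)=0$ and $V_k(i)-V_k(i-1)=v_k(i)$. For deterministic $t$, shifting these sequences by $N_\pm(t)$ does not change their joint law. We write $\Delta$ for an increment over the time interval under discussion, and $\osc$ for supremum minus infimum.

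We use Kingman's inequality \cite{Kingman}: if a random walk starts at zero and its iid steps have mean $-d<0$ and variance $v$, then its supremum has mean at most $v/(2d)$.

\section{Virtual workload}\label{Workload}

\subsection{Governing equations}

Let $D_k(t)$ be the number of class $k$ service completions by time $t$, and let $T_k(t)$ be the time devoted to class $k$. Then
\begin{equation}\label{TD}
V_k(D_k)\le T_k<V_k(D_k+1).
\end{equation}
Let $I_j$ be the cumulative idle time of server $j$, and define the {\em virtual idleness}
$$
I(t):=\int_0^t\ind_{\{Q_2(s)=Q_4(s)=0\}}ds.
$$
The following fact is well known \cite{BZ,DV}.

\begin{lemma}
Almost surely, $Q_2(t)Q_4(t)=0$ for all $t$.
\end{lemma}

\begin{proof}
Class 1 is not served while $Q_4>0$, nor class 3 while $Q_2>0$. The product can therefore first become positive only when a class 1 and a class 3 service end together. Fix $i$, condition on all the data except $v_1(i)$, and run the network with $v_1(i)$ replaced by $\infty$. A tie involving the $i$-th class 1 job requires the true $v_1(i)$ to equal the service attained by that job at one of the countably many class 3 completion times of the modified network. This has probability zero.
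\end{proof}

It follows that
\begin{equation}\label{clocks}
t=T_1+T_4+I_1=T_2+T_3+I_2=T_2+T_4+I,
\end{equation}
and hence
\begin{equation}\label{common}
T_1-T_2=I-I_1,\qquad T_3-T_4=I-I_2.
\end{equation}
We collect the fluctuations of the arrivals and services in
$$
R(s,t):=\sum_{\pm}\osc_{u\in[s,t]}\big(m_\pm N_\pm(u)-\rho p_\pm u\big)
+\sum_{k=1}^4\osc_{u\in[s,t]}\big(T_k(u)-m_kD_k(u)\big).
$$
In both networks $W=m_+(N_+-D_2)+m_-(N_--D_4)$. Thus (\ref{clocks}) gives, over $[s,t]$,
\begin{equation}\label{Wdyn}
\big|\Delta W-(\rho-1)(t-s)-\Delta I\big|\le R(s,t).
\end{equation}

We also need an exact equation for the second queue. Set
$$
X(i):=V_2(i)-V_1(i+1),\qquad \xi_i:=X(i)-X(i-1)=v_2(i)-v_1(i+1).
$$
The $\xi_i$ are iid with mean zero and variance $m_+\sigma_+^2$. Let $Z$ be the work in queue 2 minus the service needed for the next class 1 completion. By (\ref{common}),
\begin{equation}\label{Z}
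Z:=\big[V_2(D_1)-T_2\big]-\big[V_1(D_1+1)-T_1\big]=X(D_1)+I-I_1.
\end{equation}
If $d_i$ is the time of the $i$-th class 1 completion, then
\begin{equation}\label{Zsign}
Z\ge-v_1(D_1+1),\qquad Z\le0\mbox{ when }Q_2=0,\qquad Z(d_i-)\ge0.
\end{equation}

\subsection{Controlling the idleness}

\begin{lemma}\label{Block}
For every $t\ge0$ and $x\ge1$, there is a random variable $\Xi\ge0$ with $\E\Xi\le C\sqrt x$ such that, simultaneously for all $s\in[0,t]$,
$$
R(s,t)+\int_s^t\ind_{\{W>x\}}dI\le\frac{C\big(t-s+W(s)\big)}{\sqrt x}+\Xi.
$$
\end{lemma}

\begin{proof}
Assumption \ref{Arrivals} with $\eta=x^{-1/2}$ provides $\Xi_0\ge0$, with $\E\Xi_0\le C\sqrt x$, such that
\begin{equation}\label{arr}
\big|N_\pm(t)-N_\pm(u)-\rho\lambda_\pm(t-u)\big|\le\frac{2(t-u)}{\sqrt x}+\Xi_0,\qquad 0\le u\le t.
\end{equation}
This bounds the arrival terms in $R$.

Set $b:=\lceil x/(2m_++2m_-)\rceil$. If $W>x$ and $Q_2=Q_4=0$, then $Q_1\ge b$ or $Q_3\ge b$. We bound $\int_s^t\ind_{\{Q_1\ge b\}}dI$ and the terms $k=1,2$ of $R$. The same argument, with classes 3 and 4 and with $N_-$, bounds what remains.

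Let $e:=N_+(t)+1$. For $j\ge1$, define
$$
O_j:=2m_++\sum_{k=1}^2\osc\big\{V_k(i)-m_+i:\ e-jb\le i\le e-(j-1)b\big\}.
$$
These variables are iid, and Doob's inequality gives $\E O_j^2\le Cb$. We apply Kingman's inequality to the steps $O_j-\E O_j-\sqrt b$ to obtain $\Xi_1\ge0$, with $\E\Xi_1\le C\sqrt b$, such that
\begin{equation}\label{sumO}
\sum_{j=1}^JO_j\le CJ\sqrt b+\Xi_1,\qquad J\ge1.
\end{equation}

Take $J:=\lceil(e-D_2(s))/b\rceil$. For $u\in[s,t]$ and $k=1,2$, both $D_k(u)$ and $D_k(u)+1$ lie in $[e-Jb,e]$. By (\ref{TD}), the terms $k=1,2$ of $R(s,t)$ add up to at most $\sum_{j\le J}O_j$.

Next let $U_j$ be the set of times in $[s,t]$ at which
$$
Q_2=0,\qquad Q_1\ge b,\qquad e-jb\le D_1<e-(j-1)b.
$$
Between two times in $U_j$ there are fewer than $b$ class 1 completions, so $Q_1$ stays positive and $I_1$ is constant. At both times $D_1=D_2$. By (\ref{common}) and (\ref{TD}), the increment of $I$ between them is
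$$
\Delta(T_1-m_+D_1)-\Delta(T_2-m_+D_2)\le O_j.
$$
Since $I$ is continuous, $\int_{U_j}dI\le O_j$. Hence $\int_s^t\ind_{\{Q_1\ge b\}}dI\le\sum_{j\le J}O_j$.

Finally, (\ref{arr}) implies
$$
e-D_2(s)\le1+\frac{W(s)}{m_+}+C(t-s)+\Xi_0.
$$
We substitute the resulting bound on $J$ into (\ref{sumO}) and use $cx\le b\le Cx$.
\end{proof}

\subsection{Upper bound for $W$}

\begin{proposition}\label{Upper}
There is a constant $C_*$ such that, for $t\ge0$ and $x\ge1$,
$$
\E\Big(W(t)-x-\big(\rho-1+C_*x^{-1/2}\big)^+t\Big)^+\le C\sqrt x.
$$
In particular, $\sup_t\E W(t)<\infty$ when $\rho<1$.
\end{proposition}

\begin{proof}
Let $s_0:=\sup\{s\le t:W(s)\le x\}$, and take $s\le s_0$ with $W(s)\le x$ and $s_0-s\le1$. Because $W>x$ on $(s_0,t]$, (\ref{Wdyn}) and Lemma \ref{Block} give
\[
W(t)\le x+\big(\rho-1+Cx^{-1/2}\big)(t-s)+1+C\sqrt x+\Xi.\qedhere
\]
\end{proof}

Suppose $\sqrt n(1-\rho_n)\to\theta$. Taking $x=n$, we find that for each $S$,
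\begin{equation}\label{finite}
\sup_{t\le Sn^{3/2}}\E W(t)=O(n).
\end{equation}
If $\theta>0$, we take $x=Kn$ with $K:=(2C_*/\theta)^2$ and find
\begin{equation}\label{UI}
\sup_{t\ge0}\E\big(W(t)-Kn\big)^+=O(\sqrt n).
\end{equation}

\subsection{Crushing $Q_2$ and $Q_4$}

\begin{proposition}\label{Crush}
For $t\ge0$, we have $\E[Q_2(t)+Q_4(t)]\le C\sqrt{1+\E W(t)}$.
\end{proposition}

\begin{proof}
Suppose $Q_2(t)>0$. Choose $s$ with $Q_2(s)=0$ at most one time unit before the current class 2 busy period began, and write $R=R(s,t)$. Over $[s,t]$ we have $\Delta T_2\ge t-s-1$ and $\Delta T_4\le1$. Therefore
\begin{align*}
m_+Q_2(t)&=m_+\Delta(D_1-D_2)\le1+R,\\
W(t)&\ge m_-\Delta(N_--D_4)\ge\rho p_-(t-s)-1-R.
\end{align*}
The second inequality and (\ref{Wdyn}) imply $t-s+W(s)\le C(1+W(t)+R)$. Lemma \ref{Block} now gives
$$
R\le Cx^{-1/2}\big(1+W(t)+R\big)+\Xi.
$$
Take $x=x_0(1+\E W(t))$, with the constant $x_0$ so large that the coefficient of $R$ on the right is at most $1/2$. Then
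$$
m_+Q_2(t)\le1+Cx^{-1/2}\big(1+W(t)\big)+2\Xi.
$$
This also holds if $Q_2(t)=0$, and we take expectations. The proof for $Q_4$ is the same.
\end{proof}

\subsection{Leaving the origin}

\begin{proposition}\label{Escape}
There are positive constants $\delta_0$, $\tau_0$ and $C$ such that, if $s\ge0$, $\tau\ge\tau_0$ and $|1-\rho|\le\delta_0\tau^{-1/3}$, then
$$
\P\Big\{\sup_{[s,s+\tau]}W\le\delta_0\tau^{2/3}\Big\}\le C\tau^{-1/6}.
$$
\end{proposition}

\begin{proof}
Set $x:=\delta_0\tau^{2/3}$ and $t:=s+\tau$, with $\delta_0\le1$ to be chosen. The constants $c_1,\dots,c_4$ below do not depend on $\delta_0$. Lemma \ref{Block}, applied with $\tau$ in place of $x$, gives
$$
\P\{W(s)\le x,\ R(s,t)>x\}\le C\sqrt\tau/x.
$$
It therefore suffices to bound the probability of
$$
F:=\{W\le x\mbox{ on }[s,t],\ R(s,t)\le x\}.
$$

On $F$, both $m_+(N_+-D_1)$ and $m_-(N_--D_4)$ stay in $[0,x]$. Thus, over any subinterval of $[s,t]$ of length $l$,
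$$
|m_+\Delta D_1-\rho p_+l|\le2x,\qquad|\Delta T_4-\rho p_-l|\le2x.
$$
Consequently there is $c_1$ such that $\Delta D_1\ge b:=\lceil c_1x\rceil$ forces $\Delta T_4>0$. Define $i_j:=N_+(s)+1+2jb$ and $J:=\lfloor c_2\tau/x\rfloor$. For small $c_2$ and large $\tau_0$, the times $d_{i_0},\dots,d_{i_J}$ lie in $(s,t]$ on $F$.

Fix $j<J$. On $F$, there is a time $u\in(d_{i_j},d_{i_j+b})$ at which class 4 is served, so $Q_2(u)=0$. By (\ref{Zsign}), $Z(u)\le0\le Z(d_{i_{j+1}}-)$. Since $I$ and $I_1$ are nondecreasing, (\ref{Z}) yields
$$
I(d_{i_{j+1}})-I(d_{i_j})\ge\zeta_j:=\min_{i_j\le i<i_j+b}X(i)-X(i_{j+1}-1).
$$
The variables $\zeta_j$ are defined on the whole probability space and are iid. Donsker's theorem gives $\P\{\zeta_j\ge\sqrt b\}\ge2c_3>0$ for large $b$. By Chebyshev's inequality, at least $c_3J$ of $\zeta_0,\dots,\zeta_{J-1}$ are at least $\sqrt b$, outside an event of probability at most $C/J\le C\tau^{-1/3}$. On $F$ and outside that event,
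$$
I(t)-I(s)\ge c_4\tau/\sqrt x=c_4\delta_0^{-3/2}x.
$$
But (\ref{Wdyn}) gives $I(t)-I(s)\le3x$ on $F$. If we choose $\delta_0$ so that $c_4\delta_0^{-3/2}>3$, then $\P(F)\le C\tau^{-1/3}$.
\end{proof}

\section{Occupation measures}\label{Occupation}

\subsection{Introduction}

In this section $\sqrt n(1-\rho_n)\to\theta$, and $\sT_n$ are deterministic sets of times satisfying
\begin{equation}\label{admissible}
\sup_{t\in\sT_n}\E W(t)=O(n).
\end{equation}
For $t\in\sT_n$ and $\tau\ge1$, we call $[t,t+n\tau]$ a {\em window}. Time integrals without limits are over the window, and $\Delta$ denotes the increment from $t$ to a time $u$ in the window. We fix $\delta>0$ and define
$$
\omega:=\frac{W(t)}n,\qquad G:=\{\omega\ge\delta\},\qquad
Y_+:=\frac{m_+Q_1}n,\qquad Y_-:=\frac{\kappa m_-Q_3}n.
$$
Constants may now depend on $\delta$, on test functions, and on the bound in (\ref{admissible}).

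The symbols $O_P$ and $o_P$ have their usual meaning as $n\to\infty$ with $\tau$ fixed, with three conventions. Quantities are multiplied by $\ind_G$, bounds are uniform in $t\in\sT_n$, and a bound on a process refers to its supremum over the window. We write $U\approx U'$ if
$$
\lim_{\tau\to\infty}\limsup_{n\to\infty}\sup_{t\in\sT_n}\P\big(G\cap\{|U-U'|>\eta\}\big)=0
\quad\mbox{for every }\eta>0.
$$

We record the position of $Y_+$ against four clocks, using the random measures
\begin{align*}
\mu(g)&:=\frac1{n\tau}\int g(Y_+)\,du,&
\mu_+(g)&:=\frac1{n\tau}\int g(Y_+)\,dT_1,\\
\nu(g)&:=\frac1{\sqrt n\,\tau}\int g(Y_+)\,dI,&
\mu_-(g)&:=\frac1{n\tau}\int g(Y_+)\,dT_3.
\end{align*}
We shall find enough linear relations among these measures to determine their limits. Lemma \ref{Block} with $x=\delta n/2$ bounds a truncated version of the mass $\nu(1)$:
\begin{equation}\label{nudelta}
\nu^\delta:=\frac1{\sqrt n\,\tau}\int\ind_{\{W>\delta n/2\}}dI
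\quad\mbox{satisfies}\quad
\E(\nu^\delta-C)^+\le\frac C\tau.
\end{equation}

\subsection{Dynamics within a window}

Define the Lipschitz processes
$$
y_+(u):=Y_+(t)+\frac{p_+(u-t)-\Delta T_1}n,\qquad
y_-(u):=Y_-(t)+\frac{p_-(u-t)-\Delta T_3}n.
$$
By (\ref{clocks}),
\begin{equation}\label{dy}
\begin{split}
n\,dy_+&=-p_-\,dT_1+p_+\,d(T_4+I_1),\\
n\,dy_-&=-p_+\,dT_3+p_-\,d(T_2+I_2).
\end{split}
\end{equation}

\begin{lemma}\label{Window}
Each of $R(t,t+n\tau)$, $\Delta I$, $\Delta I_1$, $\Delta I_2$, $\Delta W$, $Q_2$ and $Q_4$ is $O_P(\sqrt n)$. Each of
$$
\nu(1)-\nu^\delta,\qquad Y_++Y_--\kappa\omega,\qquad Y_\pm-y_\pm
$$
is $o_P(1)$, and so is the total variation of $\mu-\mu_+-\mu_-$.
\end{lemma}

\begin{proof}
Lemma \ref{Block} with $x=n$ gives the bound on $R:=R(t,t+n\tau)$. Then (\ref{Wdyn}) implies $\Delta W\ge-O_P(\sqrt n)$. On $G$, outside an event of vanishing probability, $W>\delta n/2$ throughout the window, and so $\nu(1)=\nu^\delta$. Now (\ref{nudelta}) bounds $\Delta I$, and (\ref{Wdyn}) bounds $\Delta W$.

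From (\ref{common}) we have
$$
m_+Q_2(u)+\Delta I_1\le m_+Q_2(t)+\Delta I+R.
$$
Together with Proposition \ref{Crush}, this bounds $Q_2$ and $\Delta I_1$. We bound $Q_4$ and $\Delta I_2$ in the same way. Equation (\ref{W}) now gives $Y_++Y_-=\kappa\omega+o_P(1)$.

Since $Q_1=N_+-D_1$, we have $|Y_+-y_+|\le R/n$. The assertions about $Y_--y_-$ and $\mu-\mu_+-\mu_-$ follow from these facts and the identity $d(T_1+T_3)=du+d(I-I_1-I_2)$.
\end{proof}

\begin{lemma}\label{Flux}
For $g\in C_c^\infty(\R)$, we have $p_-\mu_+(g)\approx p_+\mu_-(g)$.
\end{lemma}

\begin{proof}
We use (\ref{dy}), the identity $T_4=T_3-I+I_2$, and Lemma \ref{Window} to write
$$
\int g(y_+)\,dy_+=\tau\big[p_+\mu_-(g)-p_-\mu_+(g)\big]+o_P(1).
$$
The left-hand side is bounded in absolute value by $\int_\R|g|$. Divide by $\tau$.
\end{proof}

\subsection{Busy time in terms of idle time}

Define
$$
\sK_\pm g(y):=\frac1{\sigma_\pm}\sqrt{\frac2\pi}\int_0^\infty g(y-p_\mp s)\frac{ds}{\sqrt s}.
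$$

\begin{proposition}\label{Ito}
For $g\in C_c^\infty(\R)$ with support in $(0,\infty)$,
$$
\mu_+(g)\approx\nu(\sK_+g),\qquad
\mu_-\big(g(\kappa\omega-\cdot)\big)\approx\nu\big((\sK_-g)(\kappa\omega-\cdot)\big).
$$
\end{proposition}

\begin{proof}
We prove the first relation in four steps.

\smallskip\noindent
\underline{Step 1}: The test function.

For $s>0$, $z\ge0$ and $y\in\R$, set
$$
P(s,z):=\sqrt{\frac2{\pi\sigma_+^2s}}\int_0^ze^{-r^2/(2\sigma_+^2s)}dr,\qquad
H(y,z):=\int_0^\infty g(y-p_-s)P(s,z)\,ds.
$$
For $z>0$ we have $P_s=\frac12\sigma_+^2P_{zz}$ and $P(0+,z)=1$. Integration by parts in $s$ gives the first of the equations
\begin{equation}\label{PDE}
\tfrac12\sigma_+^2H_{zz}-p_-H_y=-g,\qquad H(y,0)=0,\qquad H_z(y,0)=\sK_+g(y),
\end{equation}
and the other two follow from the definition. Because $0\le P\le1$ and $0\le P_z\le Cs^{-1/2}$, the functions $H$ and $H_z$ and each of their $y$-derivatives are bounded. By (\ref{PDE}), $H_{zz}$ is bounded and Lipschitz.

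For $z<0$ we set
$$
H(y,z):=\chi(z)\big[zH_z(y,0)+\tfrac12z^2H_{zz}(y,0)\big],
$$
where $\chi\in C_c^\infty(\R)$ equals one near zero. Then $H$, $H_y$, $H_z$ and $H_{zz}$ are bounded and Lipschitz on $\R^2$. They all vanish when $y$ lies to the left of the support of $g$.

\smallskip\noindent
\underline{Step 2}: The continuous part.

Let $z:=Z/\sqrt n$. By (\ref{Z}) and (\ref{dy}), the increment of $H(y_+,z)$ over the window is
\begin{multline}\label{change}
-\frac{p_-}n\int H_y\,dT_1+\frac{p_+}n\int H_y\,d(T_4+I_1)
+\frac1{\sqrt n}\int H_z\,d(I-I_1)\\
+\sum_{t<d_i\le t+n\tau}\Big[H\Big(y_+(d_i),z(d_i-)+\frac{\xi_i}{\sqrt n}\Big)-H\big(y_+(d_i),z(d_i-)\big)\Big].
\end{multline}
On the window, $D_1$ stays within $O_P(n)$ of $N_+(t)$. The service sequences shifted by $N_+(t)$ are iid with finite variance. Therefore, on the range of indices that occurs,
\begin{equation}\label{maxjump}
\max_i\big(v_1(i)+v_2(i)\big)=o_P(\sqrt n),
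\end{equation}
the functional law of large numbers applies to the $\xi_i^2$, and Donsker's theorem applies to the increments of $X$.

By (\ref{Zsign}) and (\ref{maxjump}), $z\ge-o_P(1)$ on the window, and $z=o_P(1)$ at the times when $Q_2=0$. These are the only times charged by $dT_4$ and $dI$. Since $H_y(y,0)=0$, the $dT_4$ term in (\ref{change}) is $o_P(1)$. The $dI$ term is $\tau\nu(\sK_+g)+o_P(1)$.

The measure $dI_1$ charges only times when $Y_+=0$, and at these times $y_+=o_P(1)$. Because the support of $g$ is bounded away from zero, both $dI_1$ terms are $o_P(1)$.

\smallskip\noindent
\underline{Step 3}: The jumps.

We expand the sum in (\ref{change}) to second order. The remainder is at most $Cn^{-3/2}\sum|\xi_i|^3$, which is $o_P(1)$ by (\ref{maxjump}). The first-order term is
$$
M:=\frac1{\sqrt n}\sum_{i\ge1}\ind_{\{t<d_i\le t+n\tau\}}H_z\big(y_+(d_i),z(d_i-)\big)\xi_i.
$$
Let $\sF_i$ be generated by the arrival processes, all class 3 and class 4 service times, the $v_1(j)$ with $j\le i$, and the $v_2(j)$ with $j<i$. These data determine $d_i$ and the evolution of the network before $d_i$. Thus the coefficient of $\xi_i$ in $M$ is $\sF_i$-measurable, while $\xi_i$ is $\sF_{i+1}$-measurable and independent of $\sF_i$. The terms of $M$ are therefore orthogonal, and
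\begin{equation}\label{Mbound}
\E M^2\le\frac Cn\,\E\Big[\frac{W(t)}{m_+}+N_+(t+n\tau)-N_+(t)\Big]\le C\tau.
\end{equation}

For the second-order term, define
$$
\Theta(u):=\frac1n\Big(\sum_{t<d_i\le u}\xi_i^2-\sigma_+^2\Delta T_1\Big).
$$
Since $|m_+\Delta D_1-\Delta T_1|\le R(t,t+n\tau)$, the law of large numbers shows that $\Theta=o_P(1)$ and that its total variation $\|\Theta\|$ is $O_P(1)$.

Fix $\eta>0$. By Donsker's theorem and linear interpolation, $X/\sqrt n$ is, on the relevant indices, uniformly within $\eta$ of a function with total variation $O_P(1)$. Because $D_1$ is monotone, (\ref{Z}) and Lemma \ref{Window} show that $z$ has the same property. Hence $H_{zz}(y_+(u),z(u-))$ is uniformly within $C\eta$ of a bounded process with total variation $O_P(1)$. Integration by parts gives
$$
\Big|\int H_{zz}\big(y_+(u),z(u-)\big)d\Theta(u)\Big|\le C\eta\|\Theta\|+o_P(1).
$$
As $\eta$ is arbitrary, this integral is $o_P(1)$. The second-order term is therefore
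$$
\frac{\sigma_+^2}{2n}\int H_{zz}\,dT_1+o_P(1).
$$

\smallskip\noindent
\underline{Step 4}: Conclusion.

Because $z\ge-o_P(1)$, (\ref{PDE}) shows that the two $dT_1$ integrals add up to $-\tau\mu_+(g)+o_P(1)$. Thus (\ref{change}) equals
$$
\tau\big[\nu(\sK_+g)-\mu_+(g)\big]+M+o_P(1).
$$
It is also bounded by $2\sup|H|$. We divide by $\tau$ and use (\ref{Mbound}) to obtain the first relation.

We used no property of the input to class 1 beyond Lemma \ref{Window} and the bound on the indices that occur. The argument therefore applies in both networks with classes 3 and 4, $N_-$, $I_2$ and $y_-$ replacing classes 1 and 2, $N_+$, $I_1$ and $y_+$. It gives
$$
\frac1{n\tau}\int g(Y_-)\,dT_3\approx\frac1{\sqrt n\,\tau}\int\sK_-g(Y_-)\,dI.
$$
This is the second relation, because $Y_-=\kappa\omega-Y_++o_P(1)$.
\end{proof}

\subsection{Identifying the limits}

For bounded continuous $f:\R^4\to\R$, set $\bar f(w):=\E f(w\Lambda)$.

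\begin{proposition}\label{Average}
We have
$$
\lim_{\tau\to\infty}\limsup_{n\to\infty}\sup_{t\in\sT_n}
\E\Big[\ind_G\Big(\Big|\nu^\delta-\frac\gamma{\sqrt\omega}\Big|
+\Big|\frac1{n\tau}\int f\Big(\frac Qn\Big)du-\bar f(\omega)\Big|\Big)\Big]=0.
$$
\end{proposition}

\begin{proof}
Let $U$ be the sum of the two absolute values. By (\ref{nudelta}) and the boundedness of $f$, it suffices to prove $U\approx0$.

Choose a countable family in $C_c^\infty(\R)$ such that every $g\in C_c^\infty(\R)$ is a uniform limit of members supported in any prescribed neighborhood of the support of $g$. Suppose $U\approx0$ fails. A diagonal argument gives $\eta>0$ and a sequence of triples $(n,t,\tau)$, with $n,\tau\to\infty$, along which $\P(G\cap\{U>\eta\})>\eta$ while the following tend to zero in probability on $G$:
\begin{itemize}
\item the supremum of $(Q_2+Q_4)/n$ over the window;
\item the $o_P(1)$ quantities of Lemma \ref{Window};
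\item the errors in Lemma \ref{Flux} and Proposition \ref{Ito}, for each member of the family to which they apply.
\end{itemize}

We condition on $G$, whose probability exceeds $\eta$. By (\ref{admissible}), (\ref{nudelta}) and the relation between $Y_++Y_-$ and $\kappa\omega$, the variable $\omega$ and the masses and supports of the four measures are tight. Along a subsequence, $(\omega,\mu,\mu_+,\mu_-,\nu)$ converges in law. We use the same letters for the limit.

Almost surely, the limit measures are carried by $[0,h]$, where $h:=\kappa\omega>0$, and $\mu=\mu_++\mu_-$ is a probability measure. Lemma \ref{Flux} implies $\mu_\pm=p_\pm\mu$. Proposition \ref{Ito} then shows that $(\mu,\nu)$ satisfies (\ref{AbelEq}). By Lemma \ref{AbelLemma}, $\mu$ is the Beta$(\frac12+\alpha,1-\alpha)$ law scaled to $[0,h]$, and $\nu(1)=\gamma/\sqrt\omega$.

Before the limit, $Q/n$ differs from
$$
\Big(\frac{Y_+}{m_+},\,0,\,\frac{\kappa\omega-Y_+}{\kappa m_-},\,0\Big)
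$$
by a quantity tending to zero in probability, uniformly over the window. It follows that $U\to0$ in probability along the subsequence, which is a contradiction.
\end{proof}

\section{Convergence of the network}\label{Convergence}

\subsection{Convergence of $W$}

\begin{proposition}\label{Limit}
Suppose $\sqrt n(1-\rho_n)\to\theta$. Let $s_n\ge0$ be times such that, for every $S$, the sets $[s_n,s_n+Sn^{3/2}]$ satisfy (\ref{admissible}). Then the processes
$$
W_n(u):=\frac1nW(s_n+n^{3/2}u)
$$
are tight in $D[0,\infty)$. Every limit point is almost surely continuous, positive on $(0,\infty)$, and a solution of (\ref{ODE}) there.
\end{proposition}

\begin{proof}
In this proof $o_P$ and $O_P$ have their ordinary meaning. Set
$$
L_n(u):=\frac1n\big[I(s_n+n^{3/2}u)-I(s_n)\big].
$$
Lemma \ref{Block} with $x=n^{3/2}$ gives $R(s_n,s_n+Sn^{3/2})=O_P(n^{3/4})$. By (\ref{Wdyn}), uniformly on $[0,S]$,
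\begin{equation}\label{slow}
W_n(u)=W_n(0)-\theta u+L_n(u)+o_P(1).
\end{equation}

Fix $u<v$ and $\delta>0$. We split $[u,v]$ at the last time that $W_n\le\delta$, or at $u$ if there is no such time. Using (\ref{slow}) on the first part and Lemma \ref{Block} with $x=\delta n$ on the second, we obtain
$$
L_n(v)-L_n(u)\le\delta+\big(|\theta|+C\delta^{-1/2}\big)(v-u)+o_P(1).
$$
Since $L_n$ is nondecreasing, this bound on a fine grid controls its modulus of continuity. Hence $(W_n,L_n)$ is tight, and every limit point $(w,L)$ is continuous and satisfies $w(u)=w(0)-\theta u+L(u)$.

Let $\varphi$ be continuous with compact support in $[\delta,\infty)$. Divide $[0,S]$ at the points $u_j:=j\tau/\sqrt n$. In unscaled time the pieces are windows, apart from a negligible last piece. Let $\omega_j$ and $\nu_j^\delta$ be the variables of Section \ref{Occupation} for the $j$-th window. With probability tending to one, $W_n$ oscillates by less than $\delta/2$ on every piece. On that event, the increment of $L_n$ over a piece with $\omega_j\ge\delta$ is $\tau\nu_j^\delta/\sqrt n$. The modulus of continuity of $W_n$ and the tightness of $L_n(S)$ now give, for fixed $\tau$,
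$$
\int_0^S\varphi(W_n)\Big(dL_n-\frac{\gamma\,du}{\sqrt{W_n}}\Big)
=\frac\tau{\sqrt n}\sum_j\varphi(\omega_j)\Big(\nu_j^\delta-\frac\gamma{\sqrt{\omega_j}}\Big)+o_P(1).
$$
By Proposition \ref{Average}, the first term on the right tends to zero in mean as $n\to\infty$ and then $\tau\to\infty$. The left-hand side does not depend on $\tau$, so it tends to zero in probability. Passing to the limit for countably many $\varphi$ and $S$, we find $dL=\gamma w^{-1/2}du$ on $\{w>0\}$. Thus $w$ satisfies (\ref{ODE}) wherever it is positive.

The right-hand side of (\ref{ODE}) is positive for small $w$, so $w$ cannot return to zero once it is positive. For all small $v>0$, Proposition \ref{Escape} applies with $\tau=vn^{3/2}$ and $n$ large. It shows that $\sup_{[0,v]}w\ge\delta_0v^{2/3}$ almost surely. Hence $w>0$ on $(0,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By (\ref{finite}), Proposition \ref{Limit} applies with $s_n=0$. Every limit point starts at zero and so equals $w_\theta$. This proves (\ref{T1a}).

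For (\ref{T1b}), we again divide $[0,S]$ into windows. Proposition \ref{Average} lets us replace the average of $f(Q/n)$ by $\bar f(\omega_j)$ on the windows with $\omega_j\ge\delta$. By (\ref{T1a}), the total scaled length of the other windows tends to zero in probability as $n\to\infty$ and then $\delta\downarrow0$. Also by (\ref{T1a}),
$$
\frac\tau{\sqrt n}\sum_j\bar f(\omega_j)\to\int_0^S\bar f\big(w_\theta(u)\big)du
$$
in probability. This proves (\ref{T1b}).

Now let $\theta>0$. By (\ref{UI}), it suffices for (\ref{T1c}) to show that
$$
\frac1nW(n^{3/2}u_n)-w_\theta(u_n)\to0
$$
in probability for every sequence $u_n\ge0$. Bounded sequences are covered by (\ref{T1a}), so we may assume $u_n\to\infty$. Then $w_\theta(u_n)\to(\gamma/\theta)^2$. Fix $S$ and apply Proposition \ref{Limit} with $s_n=n^{3/2}(u_n-S)$. By (\ref{UI}), every limit point $w$ starts in $[0,K]$. Thus $w(S)$ lies between the values at $S$ of the solutions of (\ref{ODE}) that start at $0$ and at $K$. Both values tend to $(\gamma/\theta)^2$ as $S\to\infty$. \hfill$\Box$

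\subsection{Proof of Theorem \ref{T2}}

Take $n=(1-\rho)^{-2}$, so that $\theta=1$. By (\ref{UI}), we may use $\sT_n=[0,\infty)$ in Proposition \ref{Average}. Choose $\delta<\gamma^2$. That proposition, (\ref{T1c}), and the convergence $w_1(u)\to\gamma^2$ show that
$$
\limsup_{n\to\infty}\sup_{t\ge Sn^{3/2}}
\Big|\frac1{n\tau}\int_t^{t+n\tau}\E f\Big(\frac{Q(u)}n\Big)du-\bar f(\gamma^2)\Big|
$$
can be made arbitrarily small by taking $S$ and $\tau$ large. For fixed $n$, $\E f(Q(\infty)/n)$ is a limit of averages over consecutive windows, and the interval $[0,Sn^{3/2}]$ does not affect this limit. Hence $\E f(Q(\infty)/n)\to\bar f(\gamma^2)$, which is the asserted weak convergence.

By Fatou's Lemma, the bound (\ref{UI}) also holds in steady state. Since $\sum_kQ_k\le CW$, the means converge as well. \hfill$\Box$

\medskip
In the example (\ref{example}), with common mean $m$, we have $p_\pm=\frac12$, $\sigma_\pm^2=2m$ and $\alpha=\frac14$. Thus $\gamma^2=\pi^2m/(16\kappa\Gamma(3/4)^4)$, and the stated constants follow from $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$.

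\subsection{Proof of Theorem \ref{T3}}

Since $w_0(u)=(3\gamma u/2)^{2/3}$, the first assertion is (\ref{T1a}) with $n=t^{2/3}$ and $u=1$.

Lemma \ref{Block} gives $\E R(0,2^k)\le C2^{k/2}$. By the Borel--Cantelli Lemma, $R(0,t)=o(t^{2/3})$ almost surely, and (\ref{Wdyn}) implies $\sup_{[0,t]}|W-I|=o(t^{2/3})$. Proposition \ref{Escape} and the Borel--Cantelli Lemma show that almost surely $\sup_{[0,2^k]}W>\delta_02^{2k/3}$ for all large $k$. Because $I$ is nondecreasing,
$$
\liminf_{t\to\infty}t^{-2/3}W(t)=\liminf_{t\to\infty}t^{-2/3}I(t)\ge2^{-2/3}\delta_0
$$
almost surely. \hfill$\Box$

\appendix

\section{A pair of Abel equations}\label{Abel}

Eliminating $\mu$ from the equations below leaves the equation for the steady state of a confined L\'evy flight, for which Denisov, Horsthemke \& H\"anggi \cite{DHH} found a beta solution. We need uniqueness among all finite measures, and we obtain it by the classical complex-variable method of Carleman.

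\begin{lemma}\label{AbelLemma}
Let $h>0$. Let $\mu$ be a probability measure and $\nu$ a finite measure on $[0,h]$. Suppose that for all $g\in C_c^\infty(\R)$ with support in $(0,\infty)$,
\begin{equation}\label{AbelEq}
p_+\mu(g)=\nu(\sK_+g),\qquad
p_-\mu\big(g(h-\cdot)\big)=\nu\big((\sK_-g)(h-\cdot)\big).
\end{equation}
Then $\mu$ is the law of $hB$, and $\nu(1)=\gamma\sqrt{\kappa/h}$.
\end{lemma}

\begin{proof}
Set $c_\pm:=\sqrt{2/\pi}\,/(\sigma_\pm p_\pm\sqrt{p_\mp})$, and define the locally integrable functions
$$
\ell(x):=\int_{\{y<x\}}\frac{\nu(dy)}{\sqrt{x-y}},\qquad
r(x):=\int_{\{y>x\}}\frac{\nu(dy)}{\sqrt{y-x}}.
$$
By Fubini's Theorem, (\ref{AbelEq}) says that $\mu$ has density $c_+r$ on $(0,\infty)$ and density $c_-\ell$ on $(-\infty,h)$. These half-lines cover $\R$, so $\mu$ is absolutely continuous and $\nu\ne0$. Almost everywhere on $(0,h)$,
\begin{equation}\label{ratio}
r=\frac{c_-}{c_+}\,\ell=\ell\tan\pi\alpha.
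\end{equation}

Using principal branches, define on the upper half-plane
$$
F(\zeta):=\int(\zeta-y)^{-1/2}\nu(dy),\qquad
F_0(\zeta):=\zeta^{\alpha-1/2}(\zeta-h)^{-\alpha}.
$$
The function $F$ is analytic with values in the open fourth quadrant, so $\arg F$ is bounded and harmonic. For almost every $x$, dominated convergence gives
$$
F(x+i0)=\ell(x)-ir(x)\ne0.
$$
By (\ref{ratio}), the boundary values of $\arg F$ are, almost everywhere, $-\pi/2$ on $(-\infty,0)$, $-\pi\alpha$ on $(0,h)$, and $0$ on $(h,\infty)$. These are also the boundary values of $\arg F_0$. A bounded harmonic function on the half-plane is the Poisson integral of its boundary values, so $\arg F=\arg F_0$. Hence $F/F_0$ is constant, and letting $\zeta\to\infty$ shows that the constant is $\nu(1)$.

Taking real parts on $(0,h)$, we see that $\mu$ has density
$$
c_-\nu(1)\cos(\pi\alpha)\,x^{\alpha-1/2}(h-x)^{-\alpha}.
$$
Thus $\mu$ is the law of $hB$. Since $\cos\pi\alpha=\sigma_-\sqrt{p_-}/\sigma$, integration gives
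$$
1=\nu(1)\,\frac1\sigma\sqrt{\frac{2h}{\pi p_+p_-}}\;
\frac{\Gamma(\frac12+\alpha)\Gamma(1-\alpha)}{\Gamma(3/2)}.
$$
By (\ref{gamma}), this is the stated value of $\nu(1)$.
\end{proof}

\section{Renewal arrivals}\label{Renewal}

\begin{lemma}
Assumption \ref{Arrivals} holds for a stationary or ordinary renewal process $A$ whose interarrival times are positive, with mean $1/\lambda$ and finite variance.
\end{lemma}

\begin{proof}
Let $\Xi_A(t)$ denote the supremum in the assumption. Suppose first that $A$ is stationary. Seen backward from $t$, its points are at distances $D+S_j$, $j\ge0$. Here $S_j$ is a sum of $j$ interarrival times, and $\E D<\infty$ because these have finite variance. Therefore
$$
\Xi_A(t)\le2+\lambda D+\sup_{j\ge0}\big(j-(\lambda+\eta)S_j\big)
+\sup_{j\ge0}\big((\lambda-\eta)S_j-j\big).
$$
Both random walks have steps with mean $-\eta/\lambda$ and with variance bounded uniformly in $\eta\le1$. Kingman's inequality gives the result.

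Now let $D'$ be the first point of the stationary process $A$. Then $A^\circ:=A(D'+\cdot)-A(D')$ is an ordinary renewal process independent of $D'$. On the event $\{D'\le1\}$, which has positive probability, $\Xi_{A^\circ}(t)\le2\Xi_A(t+1)+2$. Taking expectations on this event completes the proof.
\end{proof}

\end{document}
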